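\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\ONE}{\mathbf{1}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\orient}[1]{\overleftrightarrow{#1}}
\DeclareMathOperator{\ori}{Orient}
\DeclareMathOperator{\acyc}{acyc}
\DeclareMathOperator{\vv}{v}
\DeclareMathOperator{\comp}{c}

\title{Short proofs for the $B$-polynomial of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $B$-polynomial of Awan and Bernardi extends the Tutte polynomial from graphs to digraphs. We give short, self-contained proofs of its principal properties. Its three relations with the Potts polynomial are cases of one identity. Its existence comes from a recurrence on the largest color, and its reciprocity theorem comes from the same recurrence read backwards. The quasisymmetric reciprocity theorem and the existence of the refined invariants $B^{(m)}$ are also obtained, without Ehrhart theory or $P$-partitions.
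\end{abstract}

\maketitle

\section{Introduction}
Up to a change of variables, the Tutte polynomial of a graph $G=(V,E)$ is its \emph{Potts polynomial} \cite{FK}, which counts colorings by their bichromatic edges:
\[
P_G(q,y)=\sum_{f:V\to\{1,\ldots,q\}}y^{\#\{u,v\}\in E,\ f(u)\neq f(v)}.
\]
In a digraph $D=(V,A)$, a bichromatic arc is either an ascent or a descent. Awan and Bernardi \cite{AB} recorded the two cases separately, and defined the \emph{$B$-polynomial} by
\begin{equation}\label{eq:def}
B_D(q,y,z)=\sum_{f:V\to\{1,\ldots,q\}}y^{\#(u,v)\in A,\ f(u)<f(v)}\,z^{\#(u,v)\in A,\ f(u)>f(v)}.
\end{equation}
For instance, a single arc gives $q+\binom q2(y+z)$. Their main theorem says that this invariant extends the Potts polynomial in three ways. The notation is recalled in Section~\ref{sec:notation}.

\begin{thm}[{\cite[Theorems 1.2 and 3.1]{AB}}]\label{thm:main}
The sum \eqref{eq:def} is a polynomial in $q,y,z$. Every graph $G=(V,E)$ and every digraph $D$ satisfy
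\begin{align}
B_{\orient{G}}(q,y,z)&=P_G(q,yz),\label{eq:P1}\\
\frac1{2^{|E|}}\sum_{\vec G\in\ori(G)}B_{\vec G}(q,y,z)&=P_G\Big(q,\frac{y+z}2\Big),\label{eq:P2}\\
B_D(q,y,y)&=P_{\underline D}(q,y).\label{eq:P3}
\end{align}
\end{thm}

The enumerative applications in \cite{AB} rest largely on a second result, about negative values of $q$. Let $\chi^{\geq}_H(q)$ be the number of $q$-colorings of a digraph $H$ with no descent.

\begin{thm}[{\cite[Theorem 6.6, first identity]{AB}}]\label{thm:recip}
For every digraph $D=(V,A)$,
\begin{equation}\label{eq:recip}
(-1)^{|V|}B_D(-q,1+y,1+z)=\sum_{\substack{R\uplus S\uplus T=A\\ D^{-T}_{\setminus R}\text{ acyclic}}}y^{|S|}z^{|T|}\,\chi^{\geq}_{D^{-T}_{\setminus R}}(q).
\end{equation}
\end{thm}

We prove both theorems directly from \eqref{eq:def}. The proofs compare with the earlier ones as follows.
\begin{itemize}
\item The original proof of Theorem~\ref{thm:main} consists of an expansion over surjective colorings and three separate computations. We use one recurrence and one identity. The original is already elementary, and it also compares weights edge by edge, so the gain for this theorem is modest.
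\item The original proof of Theorem~\ref{thm:recip} expands $B_D$ into strict-chromatic polynomials, identifies these with lattice point counts, and applies Ehrhart--Macdonald reciprocity. We only check that both sides of \eqref{eq:recip} obey the recurrence already used for Theorem~\ref{thm:main}. The other three identities of \cite[Theorem 6.6]{AB} are then deduced in Theorem~\ref{thm:others}.
\item The quasisymmetric refinement of \eqref{eq:recip} is proved in \cite{AB} with $P$-partitions. It follows from our recurrence as well (Theorem~\ref{thm:quasi}).
\item The existence of the invariants $B^{(m)}_D$ is proved in \cite{AB} with rational polytopes and total unimodularity. We replace these by a renaming of the colors (Theorem~\ref{thm:family}).
\end{itemize}

Our tools have well-known ancestors. Inclusion--exclusion on the sinks or sources of acyclic digraphs goes back at least to Robinson \cite{Rob}, and is related to the inversion formula of Cartier and Foata \cite{CF}. Gessel \cite{Ges}, Lass \cite{Lass}, and Bernardi and Nadeau \cite{BN} applied such inversions to the chromatic polynomial, recovering and extending Stanley's theorem on acyclic orientations \cite{St73}. Sam and Woods \cite{SW} used finite differences to prove polynomiality and reciprocity in Ehrhart theory. A different recurrence for the quasisymmetric $B$-polynomial, involving a source or a sink of $D$, is due to Narayanan and Sawant \cite{NS}.

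The geometric step in the original proof of Theorem~\ref{thm:recip} amounts to Stanley's reciprocity for order polynomials \cite{St70}. That result has other proofs, for example by Hopf monoids \cite{Kato}, by induction on incomparable pairs \cite{BHK}, and by the M\"obius function of the lattice of order ideals (see \cite{St74} and \cite[Chapter 3]{EC1}). The last one is the closest to our argument: one coefficient of Lemma~\ref{lem:back} is essentially that M\"obius computation. Any of these proofs can be substituted into \cite{AB}, but one must still introduce the strict-chromatic polynomials and expand $B_D$ in terms of them. Here the inclusion--exclusion is performed at the level of $B_D$, so these steps disappear and Stanley's result becomes a consequence. We have not found this direct proof, or the proof of Theorem~\ref{thm:family}, in the literature.

After fixing notation in Section~\ref{sec:notation}, we prove Theorem~\ref{thm:main} in Section~\ref{sec:potts} and Theorem~\ref{thm:recip} in Section~\ref{sec:negative}. Sections~\ref{sec:quasi} and~\ref{sec:family} treat the two refinements, and Section~\ref{sec:conclusion} ends with a question. Statement numbers for \cite{AB} refer to the arXiv version.

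\section{Notation and definitions}\label{sec:notation}
We write $[q]=\{1,\ldots,q\}$, with $[0]=\emptyset$, and we write $\ONE_C$ for the indicator of a condition $C$. A \emph{$q$-coloring} is a map from the vertex set to $[q]$.

Graphs and digraphs are finite. They may have loops and multiple edges, and may have no vertices. Every edge, loops included, has two orientations, so the set $\ori(G)$ of orientations of $G=(V,E)$ has $2^{|E|}$ elements. The digraph $\orient G$ contains both orientations of each edge. The graph $\underline D$ results from $D$ by ignoring directions. The numbers of vertices and of connected components are $\vv(\cdot)$ and $\comp(\cdot)$.

Let $D=(V,A)$ be a digraph. Given disjoint sets $R,T\subseteq A$, we form $D^{-T}_{\setminus R}$ by reversing the arcs of $T$ and deleting those of $R$. We form $D^{-T}_{/R}$ by contracting $R$ instead. A digraph is \emph{acyclic} if it has no directed cycle (a loop is a directed cycle), and \emph{totally cyclic} if each arc lies on a directed cycle. Contracting all the arcs that lie on directed cycles produces an acyclic digraph $\acyc(D)$. A \emph{sink} is a vertex with no outgoing arc.

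For $X\subseteq V$, let $D[X]$ be the digraph induced on $X$, let $D-X=D[V\setminus X]$, and put
\[
\kappa_D(X)=y^{\#\text{arcs from }V\setminus X\text{ to }X}\;z^{\#\text{arcs from }X\text{ to }V\setminus X}.
\]
Note that $\kappa_D(\emptyset)=1$. We often abbreviate $B_D(q,y,z)$ as $B_D(q)$.

\section{The $B$-polynomial and the Potts polynomial}\label{sec:potts}
We start with the recurrence, which also gives the first assertion of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:forward}
The sum \eqref{eq:def}, for integers $q\geq0$, is a polynomial in $q,y,z$. As polynomials,
\begin{equation}\label{eq:forward}
B_D(q+1)=\sum_{X\subseteq V}\kappa_D(X)\,B_{D-X}(q).
\end{equation}
\end{lemma}

\begin{proof}
For an integer $q\geq0$, we get \eqref{eq:forward} by letting $X$ be the set of vertices of color $q+1$. The term $X=\emptyset$ is $B_D(q)$. By induction on $|V|$, the difference $B_D(q+1)-B_D(q)$ is therefore a polynomial in $q$, and hence so is $B_D(q)$. Since \eqref{eq:forward} holds for infinitely many $q$, it holds identically.
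\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w(i,j)\in\{1,y,z\}$ be the weight in \eqref{eq:def} of an arc going from color $i$ to color $j$. Then
\begin{equation}\label{eq:pair}
w(i,i)=1,\qquad\text{and}\qquad\{w(i,j),w(j,i)\}=\{y,z\}\ \text{ for }i\neq j.
\end{equation}
So every symmetric polynomial $\varphi(s,t)$ with $\varphi(1,1)=1$ satisfies
\begin{equation}\label{eq:phi}
\sum_{f:V\to[q]}\ \prod_{\{u,v\}\in E}\varphi\big(w(f(u),f(v)),\,w(f(v),f(u))\big)=P_G\big(q,\varphi(y,z)\big).
\end{equation}
The case $\varphi=st$ is \eqref{eq:P1}. The case $\varphi=(s+t)/2$ is \eqref{eq:P2}, because choosing one term in each factor means choosing an orientation. When $y=z$, the weight $w$ is symmetric, so all the terms averaged in \eqref{eq:P2} are equal. Taking $G=\underline D$ gives \eqref{eq:P3}.
\end{proof}

\begin{remark}
Condition \eqref{eq:pair} is necessary as well as sufficient. Fix $q$, and replace $w$ by any weight with values in $\mathbb Q[y,z]$ and $w(i,i)=1$. Apply \eqref{eq:P1} and \eqref{eq:P2} to $k$ parallel edges, for all $k\geq 1$. Since power sums determine a multiset, we get $w(i,j)w(j,i)=yz$ and $w(i,j)+w(j,i)=y+z$ for all $i\neq j$, which is \eqref{eq:pair}.
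\end{remark}

\begin{remark}
For completeness, here is the classical passage to the Tutte polynomial \cite{FK}. In $y^{|E|}P_G(q,1/y)$ each edge has weight $1+(y-1)\ONE_{f(u)=f(v)}$. Expanding gives $\sum_{S\subseteq E}(y-1)^{|S|}q^{\comp(V,S)}$. At $q=(x-1)(y-1)$, this is the subgraph expansion of $(x-1)^{\comp(G)}(y-1)^{|V|}T_G(x,y)$.
\end{remark}

\section{The $B$-polynomial at negative $q$, via inclusion--exclusion}\label{sec:negative}
\subsection{Reading the recurrence backwards}
A \emph{$q$-configuration} of $D=(V,A)$ consists of a partition $A=R\uplus S\uplus T$ such that $H=D^{-T}_{\setminus R}$ is acyclic, and a $q$-coloring of $H$ with no descent. Thus each arc of $D$ is deleted, kept or reversed. We give these three choices the weights $1$, $y-1$ and $z-1$, and let $C_D(q)$ be the total weight of the $q$-configurations. After shifting $y$ and $z$ by $1$, Theorem~\ref{thm:recip} reads
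\[
C_D(q)=(-1)^{|V|}B_D(-q).
\]

\begin{lemma}\label{lem:back}
For every integer $q\geq1$,
\begin{equation}\label{eq:back}
C_D(q-1)=\sum_{X\subseteq V}(-1)^{|X|}\kappa_D(X)\,C_{D-X}(q).
\end{equation}
\end{lemma}

\begin{proof}
Call a vertex of a $q$-configuration a \emph{peak} if it is a sink of $H$ and has color $q$. Suppose that every vertex of $X$ is a peak. Then the arcs inside $X$ are deleted. Each arc entering $X$ is deleted or kept, for a total weight $y$. Each arc leaving $X$ is deleted or reversed, for a total weight $z$. What remains is a $q$-configuration of $D-X$. All these choices are free, since adding sinks of color $q$ creates neither a cycle nor a descent. So these configurations have total weight $\kappa_D(X)C_{D-X}(q)$.

By inclusion--exclusion, the right side of \eqref{eq:back} counts the configurations with no peak. These are exactly the configurations that avoid color $q$, because a maximal directed path of $H$ starting at a vertex of color $q$ ends at a peak.
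\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recip}]
Replacing $q$ by $-q$ in \eqref{eq:forward} shows that $(-1)^{|V|}B_D(-q)$ also satisfies \eqref{eq:back}. At $q=0$, both it and $C_D(q)$ equal $\ONE_{V=\emptyset}$. The term $X=\emptyset$ of \eqref{eq:back} is $C_D(q)$, so \eqref{eq:back} determines $C_D(q)$ from values with smaller $|V|+q$. Hence the two quantities agree for all integers $q\geq0$. As $\chi_H^{\geq}(q)=B_H(q,1,0)$ is a polynomial, \eqref{eq:recip} holds identically.
\end{proof}

\begin{example}
At $q=1$, a single vertex has $C=1$ and a single arc has $C=y+z-1$. For the directed triangle, \eqref{eq:back} reads $0=C_D(1)-3yz(y+z-1)+3yz-1$. So $C_D(1)=1+3yz(y+z-2)$. This agrees with $-B_D(-1)$, since $B_D(q)=q+6\binom q2yz+3\binom q3yz(y+z)$.
\end{example}

\subsection{The other reciprocity identities}
Let $\chi^>_D(q)=[y^{|A|}]B_D(q,y,1)$, which counts the $q$-colorings where every arc is an ascent. The coefficient of $y^{|A|}z^0$ in \eqref{eq:recip} is Stanley's reciprocity:
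\begin{equation}\label{eq:strict}
\chi^>_D(-q)=(-1)^{|V|}\,\ONE_{D\text{ acyclic}}\;\chi^{\geq}_D(q).
\end{equation}
A coloring with no descent is constant on each directed cycle, so $\chi^{\geq}_D=\chi^{\geq}_{\acyc(D)}$. Applying \eqref{eq:strict} to $\acyc(D)$ gives
\begin{equation}\label{eq:weak}
\chi^{\geq}_D(-q)=(-1)^{\vv(\acyc(D))}\chi^>_{\acyc(D)}(q).
\end{equation}
The rest of \cite[Theorem 6.6]{AB} now follows by the arc-by-arc expansions of that paper, which we include.

\begin{thm}\label{thm:others}
Let $D=(V,A)$ be a digraph and let $t=1+y+z$. With sums over partitions $A=R\uplus S\uplus T$, and with $H=D^{-T}_{\setminus R}$ and $K=D^{-T}_{/R}$,
\begin{align}
\sum y^{|S|}z^{|T|}(-1)^{\vv(\acyc(H))}\chi^>_{\acyc(H)}(q)&=t^{|A|}B_D\Big(-q,\frac{1+y}t,\frac{1+z}t\Big),\label{eq:o1}\\
\sum_{K\text{ acyclic}}y^{|S|}z^{|T|}(-1)^{\vv(K)}\chi^{\geq}_K(q)&=B_D(-q,y,z),\label{eq:o2}\\
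\sum y^{|S|}z^{|T|}(-1)^{\vv(\acyc(K))}\chi^>_{\acyc(K)}(q)&=t^{|A|}B_D\Big(-q,\frac yt,\frac zt\Big).\label{eq:o3}
\end{align}
\end{thm}

\begin{proof}
For a coloring $f$ and an arc $(u,v)$, let $d=f(v)-f(u)$. Consider the following arc weights.
\[
\begin{array}{l|ccc|c}
\text{weight}&d=0&d>0&d<0&\text{counting function}\\\hline
1+y\ONE_{d\geq0}+z\ONE_{d\leq0}&t&1+y&1+z&\chi^{\geq}_H\\
\ONE_{d=0}+y\ONE_{d>0}+z\ONE_{d<0}&1&y&z&\chi^>_K\\
\ONE_{d=0}+y\ONE_{d\geq0}+z\ONE_{d\leq0}&t&y&z&\chi^{\geq}_K
\end{array}
\]
In each row, multiply the weight over all arcs and sum over all $q$-colorings. By the middle columns, the results are the right sides of \eqref{eq:o1}--\eqref{eq:o3} with $q$ in place of $-q$. Alternatively, expand the product, and let $R,S,T$ be the sets of arcs where the first, second and third terms are chosen. Colorings with $d=0$ on $R$ are colorings of $D_{/R}$, so we obtain the sum of $y^{|S|}z^{|T|}$ times the function in the last column. Now replace $q$ by $-q$ in these polynomial identities, and apply \eqref{eq:strict} and \eqref{eq:weak}.
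\end{proof}

\begin{remark}
We have $\chi^{\geq}_H(1)=1$, and $\chi^>_{\acyc(H)}(1)=\ONE_{H\text{ totally cyclic}}$. Also $\vv(\acyc(H))=\comp(H)$ when $H$ is totally cyclic. So the case $q=1$ of Theorems~\ref{thm:recip} and~\ref{thm:others} gives the four generating functions of acyclic and totally cyclic digraphs in \cite[Theorem 6.8]{AB}. The planar duality relation of \cite{AB} is obtained there by comparing two of them, and that step needs no change.
\end{remark}

\section{The quasisymmetric refinement}\label{sec:quasi}
Let $\xx=(x_1,x_2,\ldots)$. We define $B_D(\xx)=B_D(\xx;y,z)$, $C_D(\xx)$ and $\chi^{\geq}_D(\xx)$ by allowing all positive integers as colors, and multiplying the weight of a coloring $f$ by $\prod_{v}x_{f(v)}$.

Fix $n\geq1$. For a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of $n$, put
\[
M_\alpha=\sum_{i_1<\cdots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell},\qquad
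L_\alpha=\sum_{i_1\leq\cdots\leq i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}.
\]
We identify $\alpha$ with the set $J\subseteq[n-1]$ of its proper partial sums, so that $L_J=\sum_{K\subseteq J}M_K$. The fundamental quasisymmetric functions are $F_I=\sum_{J\supseteq I}M_J$, and $\omega$ is the linear map $F_I\mapsto F_{[n-1]\setminus I}$. We need the standard formula (compare \cite{Ehr,MR})
\begin{equation}\label{eq:omega}
\omega(M_\alpha)=(-1)^{n-\ell}L_\alpha.
\end{equation}
To check it, observe that the linear map defined by \eqref{eq:omega} sends $F_I$ to
\[
\sum_K M_K\sum_{J\supseteq I\cup K}(-1)^{n-1-|J|}=\sum_{K:\ I\cup K=[n-1]}M_K=F_{[n-1]\setminus I}.
\]

\begin{thm}[{\cite[Theorem 8.18]{AB}}]\label{thm:quasi}
For every digraph $D=(V,A)$ with $n\geq1$ vertices,
\[
\omega\big(B_D(\xx;1+y,1+z)\big)=\sum_{\substack{R\uplus S\uplus T=A\\ D^{-T}_{\setminus R}\text{ acyclic}}}y^{|S|}z^{|T|}\,\chi^{\geq}_{D^{-T}_{\setminus R}}(\xx).
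\]
\end{thm}

\begin{proof}
We must show $\omega(B_D(\xx))=C_D(\xx)$. For $k\geq1$, let $N_k$ be the matrix indexed by subsets of $V$ whose $(U,W)$ entry is $\kappa_{D[W]}(W\setminus U)$ if $U\subseteq W$ and $|W\setminus U|=k$, and is $0$ otherwise. The matrix $N(x)=\sum_{k\geq1}x^kN_k$ is nilpotent. Consider the row vectors
\[
b_q=\big(B_{D[W]}(x_1,\ldots,x_q)\big)_{W\subseteq V},\qquad
c_q=\big((-1)^{|W|}C_{D[W]}(x_1,\ldots,x_q)\big)_{W\subseteq V},
\]
in which only the first $q$ colors are used. Both $b_0$ and $c_0$ are the indicator vector of $W=\emptyset$.

In the proofs of Lemmas~\ref{lem:forward} and~\ref{lem:back}, all the vertices of $X$ have the largest color. The same proofs therefore give
\[
b_q=b_{q-1}\big(1+N(x_q)\big),\qquad c_{q-1}=c_q\big(1+N(x_q)\big).
\]
Multiplying from left to right, we get
\[
b_q=b_0\prod_{i=1}^q\big(1+N(x_i)\big),\qquad c_q=b_0\prod_{i=1}^q\ \sum_{j\geq0}\big(-N(x_i)\big)^j.
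\]
Let $\beta_\alpha$ be the $(\emptyset,V)$ entry of $N_{\alpha_1}\cdots N_{\alpha_\ell}$, which vanishes unless $\alpha$ is a composition of $n$. Since $q$ is arbitrary, expanding the products gives $B_D(\xx)=\sum_\alpha\beta_\alpha M_\alpha$ and $(-1)^nC_D(\xx)=\sum_\alpha(-1)^\ell\beta_\alpha L_\alpha$. We conclude by \eqref{eq:omega}.
\end{proof}

The proof of \eqref{eq:phi} treats each coloring separately, so it remains valid with the extra factor $\prod_vx_{f(v)}$. This gives the quasisymmetric form of Theorem~\ref{thm:main} \cite[Theorem 8.1]{AB}.

\section{The family of invariants $B^{(m)}$}\label{sec:family}
Fix $m\geq1$, and let $q=mp+1$ for an integer $p\geq0$. Given a $q$-coloring $f$ and an arc $(u,v)$, let $d=f(v)-f(u)$. For $k\in[m]$, give the arc the weight $y_k$ if $(k-1)p<d\leq kp$, and the weight $z_k$ if $(k-1)p<-d\leq kp$. Give it the weight $1$ if $d=0$. Let $B^{(m)}_D$ be the sum over all $q$-colorings of the product of the arc weights.

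\begin{thm}[{\cite[Theorems 9.1 and 9.5]{AB}}]\label{thm:family}
The sum $B^{(m)}_D$ is given, for all $p\geq0$, by a single polynomial in $q,y_1,\ldots,y_m,z_1,\ldots,z_m$. If each pair $(y_k,z_k)$ is specialized to $(y,z)$ or to $(z,y)$, the resulting invariant satisfies \eqref{eq:P1}--\eqref{eq:P3}.
\end{thm}

\begin{proof}
Shift the colors to $\{0,\ldots,q-1\}$. For each color $c$, write
\[
mc=qa+r,\qquad 0\leq r<q,\quad 0\leq a<m.
\]
Since $q\equiv1\pmod m$, the map $c\mapsto r$ permutes the colors, and $a\equiv-r\pmod m$. We rename each color $c$ as $r$.

For an integer $d$ and $k\in[m]$, the condition $(k-1)p<d\leq kp$ is equivalent to $k-1<md/q<k$, because $kq/m=kp+k/m$. So an arc from a color $c$ to a color $c'\neq c$ has weight $y_h$ if $h\geq1$, and $z_{1-h}$ if $h\leq0$, where
\[
h=\Big\lceil\frac{m(c'-c)}q\Big\rceil=a'-a+\ONE_{r'>r}.
\]
Hence the weight of a coloring depends only on the residues of the new colors modulo $m$ and on their relative order. In particular it does not otherwise depend on $p$.

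Every nonzero new color is uniquely $m(j-1)+s$ with $j\in[p]$ and $s\in[m]$. A coloring is thus specified by the set $U$ of vertices of color $0$, and maps $s:V\setminus U\to[m]$ and $j:V\setminus U\to[p]$. Factor $j$ as a surjection $g$ onto some $[k]$, followed by an increasing map $[k]\to[p]$. The triple $(U,s,g)$ determines the residues and the relative order, hence the weight, and it comes from exactly $\binom pk$ colorings. Summing over the finitely many triples gives a polynomial in $p=(q-1)/m$.

The specialized weights satisfy \eqref{eq:pair}, which is all that was used to prove \eqref{eq:P1}--\eqref{eq:P3}. These identities therefore hold for every $q=mp+1$, hence identically.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Two features of $B_D$ were used above. The weights of opposite arcs form the unordered pair $\{y,z\}$, and this accounts for the link with the Potts polynomial. The colors are linearly ordered, and this gives the recurrence behind polynomiality and reciprocity.

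Our arguments need vertices to carry the colors. They therefore do not cover the $A$-polynomial of a general regular oriented matroid, whose existence and reciprocity are proved in \cite{AB2} by Ehrhart theory.

\begin{question}
Is there a recurrence, analogous to \eqref{eq:forward}, which yields both the existence and the reciprocity of the $A$-polynomial for all regular oriented matroids?
\end{question}

\end{document}
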